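\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\bb}{\mathbb}

\title[Highly connected subgraphs in Cohen extensions]{A note on highly connected subgraphs in Cohen extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E55, 05C63}
\keywords{partition relations, highly connected, Cohen forcing, weakly compact cardinals}

\begin{document}

\begin{abstract}
  We give a short proof of Lambie-Hanson's theorem that, after weakly compact
  many Cohen subsets are added to a regular cardinal $\lambda$, every
  edge-coloring of the complete graph on $2^\lambda$ with fewer than $2^\lambda$
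  colors has a highly connected subgraph of full size using at most two colors.
  One color comes from a single application of the ordinary $\Delta$-system
  lemma and the other from the pigeonhole principle. Weak compactness is used
  once, and no two-dimensional $\Delta$-systems are needed.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns a weak form of Ramsey's theorem that can hold at the
continuum. The classical relation
\[
  \theta \rightarrow (\theta)^2_\mu
\]
asks that every coloring $c:[\theta]^2 \rightarrow \mu$ be constant on the
edges of some complete graph with $\theta$ vertices. For uncountable $\theta$
and $2 \leq \mu < \theta$, it characterizes weak compactness. Bergfalk,
Hru\v{s}\'{a}k, and Shelah proposed asking only for a graph that is hard to
disconnect, and Lambie-Hanson considered the variant in which this graph may
use several colors.

\begin{definition}[Bergfalk-Hru\v{s}\'{a}k-Shelah \cite{bhs}]
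  A graph $(X,E)$ is \emph{highly connected} if deleting fewer than $|X|$ of
  its vertices always leaves a connected graph.
\end{definition}

\begin{definition}[Lambie-Hanson \cite{lh}]
  For cardinals $\theta$, $\mu$, and $\kappa$, write
  $\theta \rightarrow_{hc} [\theta]^2_{\mu,\kappa}$ if every
  $c:[\theta]^2 \rightarrow \mu$ takes at most $\kappa$ values on the edges of
  some highly connected graph $(X,E)$ with $X \in [\theta]^\theta$.
\end{definition}

A Sierpi\'{n}ski-type coloring shows that
$2^\lambda \not\rightarrow_{hc} [2^\lambda]^2_{\lambda,1}$ for every infinite
$\lambda$ \cite[Proposition 8]{bhs}. The main consistency result of \cite{lh}
is that two colors can suffice.

\begin{theorem}[{Lambie-Hanson \cite[Theorem 4.1]{lh}}] \label{main}
  Let $\lambda$ be an infinite regular cardinal and let $\theta > \lambda$ be
  weakly compact. In the extension obtained by adding $\theta$ Cohen subsets
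  to $\lambda$,
  \[
    2^\lambda \rightarrow_{hc} [2^\lambda]^2_{\mu,2}
  \]
  holds for every $\mu < 2^\lambda$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. As in \cite{lh}, we
look for sets $A, B \in [\theta]^\theta$ and colors $i$ and $k$ such that
\begin{enumerate}
  \item any two vertices of $A$ have $\theta$ common neighbors in $B$ in
  color $i$;
  \item every vertex of $B$ has $\theta$ neighbors in $A$ in color $k$.
\end{enumerate}
The original proof builds a two-dimensional $\Delta$-system of conditions for
each requirement and then homogenizes further to make the two systems
compatible. The point of the present proof is that (2) needs no preparation.
Once $A$ is chosen, \emph{every} vertex has $\theta$ neighbors in $A$ in some
color, so $\theta$ is covered by $\mu$ sets satisfying (2). We choose $A$ and
$i$ so that, for any cover of $\theta$ by $\mu$ sets, one of these sets
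satisfies (1) for a final segment of $A$.

Section \ref{facts_sec} recalls the two textbook facts that we need.
Section \ref{proof_sec} contains the proof, and Section \ref{related_sec}
compares it with earlier arguments and records what it borrows from them.

\subsection*{Notation and conventions}
Colorings are symmetric, so $c(\alpha,\beta)$ and $c(\beta,\alpha)$ both mean
$c(\{\alpha,\beta\})$. When $c:[\theta]^2 \rightarrow \mu$ is understood, we put
\[
  \Gamma_k(\gamma) = \{\alpha \in \theta \setminus \{\gamma\} \mid
  c(\alpha,\gamma) = k\}.
\]
For a set of ordinals $S$, the poset $\Add(\lambda,S)$ consists of the partial
functions from $S$ to $2$ of size less than $\lambda$, with $q \leq p$ if
$q \supseteq p$.

\section{Cohen forcing and weak compactness} \label{facts_sec}

Fix $\lambda$ and $\theta$ as in Theorem \ref{main}, let
$\bb{P} = \Add(\lambda,\theta)$, and let $G$ be $\bb{P}$-generic over $V$.
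Recall that $\bb{P}$ has size $\theta$, is $\theta$-c.c., and adds no
sequences of ordinals of length less than $\lambda$. In $V[G]$, the cardinals
$\lambda$ and $\theta$ are regular, $2^\lambda = \theta$, and
$|{}^{<\lambda}\eta| < \theta$ for all $\eta < \theta$.

The $\Delta$-system lemma \cite[Theorem II.1.6]{kunen} therefore applies in
$V[G]$ to any $\theta$ sets of size less than $\lambda$. Applying it to the
domains of conditions, and then fixing the restriction of the conditions to
the root, gives its usual form for Cohen forcing.

\begin{fact} \label{delta}
  In $V[G]$, let $\langle q_\alpha \mid \alpha < \theta \rangle$ be a sequence
  in $\Add(\lambda,S)$. Then there are $A \in [\theta]^\theta$ and a condition
  $q$ such that $q \subseteq q_\alpha$ for all $\alpha \in A$ and the sets
  $\dom(q_\alpha \setminus q)$, for $\alpha \in A$, are pairwise disjoint.
\end{fact}

The second fact is the standard lifting of a weakly compact embedding. We
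include the verification.

\begin{fact} \label{lift}
  In $V[G]$, let $\mu < \theta$ and $c:[\theta]^2 \rightarrow \mu$. There are a
  transitive set $W$ with $\theta, c \in W$ and a poset
  $\bb{Q} = \Add(\lambda,S)$ forcing that there is an elementary embedding $j$
  of $W$ into a transitive set such that
  \begin{itemize}
    \item $j$ has critical point $\theta$;
    \item if $\eta < \theta$ and $F \in V[G]$ is a subset of
    $\eta \times \eta \times \eta$, then $F \in W$ and $j(F) = F$.
  \end{itemize}
\end{fact}

\begin{proof}
  In $V$, take a name $\dot{c} \in H(\theta^+)$ for $c$ and a transitive
  $M \prec H(\theta^+)$ of size $\theta$ with ${}^{<\theta}M \subseteq M$ and
  $V_\theta \cup \{\theta, \bb{P}, \dot{c}\} \subseteq M$. By the embedding
  characterization of weak compactness \cite[Theorem 16.1]{cummings}, every
  such $M$ has an elementary embedding $j:M \rightarrow N$ with critical point
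  $\theta$, where $N$ is transitive and ${}^{<\theta}N \subseteq N$. This $j$
  fixes $V_\theta$ pointwise, and $j(\bb{P}) = \Add(\lambda,j(\theta))$. We
  identify the latter poset with $\bb{P} \times \bb{Q}$, where
  $\bb{Q} = \Add(\lambda, j(\theta) \setminus \theta)$. Put $W = M[G]$.

  If $H$ is $\bb{Q}$-generic over $V[G]$, then $G \times H$ is
  $j(\bb{P})$-generic over $N$ and includes $j[G]$. By Silver's lifting
  criterion \cite[Proposition 9.1]{cummings}, the rule
  $j(\tau^G) = j(\tau)^{G \times H}$ then extends $j$ to an elementary
  embedding of $W$ into $N[G \times H]$. Finally, by the chain condition, any
  $F$ as in the statement has a nice name in $V_\theta$. This name belongs to
  $M$ and is fixed by $j$, so $F \in W$ and $j(F) = F$.
\end{proof}

\section{The positive relation at the continuum} \label{proof_sec}

\begin{proof}[Proof of Theorem \ref{main}]
  Work in $V[G]$, where $2^\lambda = \theta$. Let $\mu < \theta$ and
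  $c:[\theta]^2 \rightarrow \mu$ be given, and take $W$, $\bb{Q}$, and a name
  for $j$ from Fact \ref{lift}. Since $j(c)$ is forced to map $[j(\theta)]^2$
  into $\mu$, for each $\alpha < \theta$ there are $q_\alpha \in \bb{Q}$ and
  $i_\alpha < \mu$ such that
  \[
    q_\alpha \Vdash j(c)(\alpha,\theta) = i_\alpha.
  \]
  Apply Fact \ref{delta} to these conditions to get $A$ and $q$. Shrinking $A$,
  assume that $i_\alpha$ has the same value $i$ for all $\alpha \in A$. For
  $k < \mu$, let
  \[
    B_k = \{\gamma < \theta \mid |\Gamma_k(\gamma) \cap A| = \theta\}.
  \]
  As $\theta$ is regular, the pigeonhole principle gives
  $\theta = \bigcup_{k < \mu} B_k$. Call a pair $a \in [A]^2$ \emph{$k$-bad}
  if the set
  \[
    C_k(a) = B_k \cap \bigcap_{\alpha \in a} \Gamma_i(\alpha)
  \]
  is bounded in $\theta$.

  \begin{claim} \label{claim}
    There are $k < \mu$ and $\delta < \theta$ such that no pair from
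    $A \setminus \delta$ is $k$-bad.
  \end{claim}

  \begin{proof}
    Suppose not. Then, for each $k < \mu$, we can recursively choose pairwise
    disjoint $k$-bad pairs $\langle a_{k,\xi} \mid \xi < \lambda \rangle$. Take
    $\eta < \theta$, above $\lambda$ and $\mu$, such that
    $a_{k,\xi} \cup C_k(a_{k,\xi}) \subseteq \eta$ for all $k$ and $\xi$. Every
    $\gamma \in \theta \setminus \eta$ lies in some $B_k$ but in none of the
    sets $C_k(a_{k,\xi})$, so
    \begin{equation} \tag{$*$}
      \forall \gamma \in \theta \setminus \eta \;\; \exists k < \mu \;\;
      \forall \xi < \lambda \;\; \exists \alpha \in a_{k,\xi} \quad
      c(\alpha,\gamma) \neq i.
    \end{equation}
    The sets $A$ and $B_k$ need not belong to $W$, but $(*)$ does not mention
    them. It is a bounded statement about $\theta$, $c$, the ordinals
    $\eta, \mu, \lambda, i < \theta$, and the set
    $F = \{(k,\xi,\alpha) \mid \alpha \in a_{k,\xi}\} \subseteq
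    \eta \times \eta \times \eta$. Hence it holds in $W$.

    Let $H$ be $\bb{Q}$-generic over $V[G]$ with $q \in H$. The resulting
    embedding $j$ fixes every parameter of $(*)$ other than $\theta$ and $c$.
    Applying $j$ to $(*)$ and taking $\gamma = \theta$, we get $k < \mu$ such
    that
    \begin{equation} \tag{$**$}
      \forall \xi < \lambda \;\; \exists \alpha \in a_{k,\xi} \quad
      j(c)(\alpha,\theta) \neq i.
    \end{equation}
    For this $k$ and each $\xi < \lambda$, let $r_\xi$ be the condition
    $\bigcup_{\alpha \in a_{k,\xi}} q_\alpha$. The sets
    $\dom(r_\xi \setminus q)$ are pairwise disjoint. The domain of any
    $s \leq q$ has size less than $\lambda$ and so misses one of them, and then
    $s$ is compatible with the corresponding $r_\xi$. Thus
    $\{r_\xi \mid \xi < \lambda\}$, which belongs to $V[G]$, is predense below
    $q$, and some $r_\xi$ is in $H$. But then $j(c)(\alpha,\theta) = i$ for all
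    $\alpha \in a_{k,\xi}$, contradicting $(**)$.
  \end{proof}

  With $k$ and $\delta$ as in the claim, let
  $X = (A \setminus \delta) \cup B_k$, and let $E$ consist of the pairs from
  $X$ of color $i$ or $k$. Then $|X| = \theta$. Delete a set $Y$ of fewer than
  $\theta$ vertices, and put $A' = A \setminus (\delta \cup Y)$. By the claim,
  any two vertices of $A'$ have a common neighbor in $B_k \setminus Y$. Every
  other remaining vertex belongs to $B_k$, so it has $\theta$ neighbors in $A$
  in color $k$, and hence one in $A'$. The remaining graph is therefore
  connected, and $(X,E)$ is highly connected.
\end{proof}

\begin{remark}
  Apart from being bounded in $\theta$, the sets $a_{k,\xi}$ only had to be
  small enough for $r_\xi$ to be a condition. Since $\lambda$ is regular, the
  proof of Claim \ref{claim} goes through unchanged with nonempty sets of size
  less than $\lambda$ in place of pairs. We can thus arrange that any fewer
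  than $\lambda$ vertices of $A \setminus \delta$ have $\theta$ common
  neighbors in $B_k$ in color $i$.
\end{remark}

\section{Related work} \label{related_sec}

The configuration (1)--(2) from the introduction, and the way it yields a
highly connected graph, come from Lambie-Hanson's proof. That proof obtains the
configuration from two applications of the two-dimensional $\Delta$-system
lemma \cite[Lemma 18]{bhs}, a technique going back to Todorcevic
\cite{todorcevic}. Lambie-Hanson later proved a version of Theorem \ref{main}
for hypergraphs \cite{lh_higher}, which we do not treat here.

Hru\v{s}\'{a}k, Shelah, and Zhang found a second route to the two-color
relation, using generic embeddings. They derive
$\theta \rightarrow_{hc} [\theta]^2_{\omega,2}$ from a uniform normal
\emph{$2$-precipitous} ideal on $\theta$, a notion defined by a game on pairs
of positive sets \cite[Theorem 3.3]{hsz}. They then use two successive generic
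ultrapowers to show that a normal $\theta$-complete ideal whose quotient is a
Cohen algebra is $2$-precipitous \cite[Proposition 4.4]{hsz}. This gives the
case $\lambda = \mu = \omega$ of Theorem \ref{main} when $\theta$ is
measurable, and their method also applies to Mitchell forcing. In both
\cite{lh} and \cite{hsz}, the second color is found by repeating the argument
that produced the first. The sets $B_k$ remove the need for this repetition.

Two further ideas in our proof have close precedents. Choosing a counterexample
for each color and refuting all of them together by elementarity is the method
of \cite[Proposition 10]{bhs}, and it reappears in Li's \cite[Lemma 2.3]{li}.
Li also lifts a weakly compact embedding and studies the function
$\alpha \mapsto j(c)(\alpha,\theta)$, in order to find monochromatic highly
connected subgraphs after a L\'{e}vy collapse \cite[Section 3]{li}. That
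argument needs the quotient forcing to be closed under descending sequences
whose length is the number of colors, which fails for $\bb{Q}$ when
$\mu \geq \lambda$. Here we use $\lambda$ disjoint counterexamples for each
color instead, so that genericity handles all of the colors at once.

\begin{thebibliography}{9}

\bibitem{bhs}
J.~Bergfalk, M.~Hru\v{s}\'{a}k, and S.~Shelah,
\emph{Ramsey theory for highly connected monochromatic subgraphs},
arXiv:1812.06386.

\bibitem{cummings}
J.~Cummings,
\emph{Iterated forcing and elementary embeddings},
in Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{hsz}
M.~Hru\v{s}\'{a}k, S.~Shelah, and J.~Zhang,
\emph{More Ramsey theory for highly connected monochromatic subgraphs},
arXiv:2305.00882.

\bibitem{kunen}
K.~Kunen,
\emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, 1980.

\bibitem{lh}
C.~Lambie-Hanson,
\emph{A note on highly connected and well-connected Ramsey theory},
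arXiv:2005.10812.

\bibitem{lh_higher}
C.~Lambie-Hanson,
\emph{Higher-dimensional highly connected Ramsey theory},
RIMS K\^{o}ky\^{u}roku \textbf{2198} (2021), 41--55.

\bibitem{li}
X.~Li,
\emph{Stationary common-neighborhood properties and partition hypotheses},
arXiv:2609.25092.

\bibitem{todorcevic}
S.~Todorcevic,
\emph{Reals and positive partition relations},
in Logic, Methodology and Philosophy of Science VII, North-Holland, 1986,
159--169.

\end{thebibliography}

\end{document}
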